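# A SHARP SUPPORT THEOREM FOR THE STOCHASTIC WAVE EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the wave equation with Lipschitz coefficients, driven by a Gaussian noise that is white in time and has an arbitrary nonnegative homogeneous covariance in space. In dimensions one and two, and for each $\gamma\in[0,1)$, we find the necessary and sufficient condition on the noise for the support theorem to hold in $\gamma$-Hölder norm (the uniform norm if $\gamma=0$). In dimension three we reach every exponent below the critical one, provided that the diffusion coefficient has a locally Lipschitz derivative or that the support of the spectral measure is not Lebesgue-null.

## 1. Introduction and Preliminaries

We study the law of the solution to

$$(\partial_t^2-\Delta)u=\sigma(u)\dot F+b(u),\qquad u(0,\cdot)=u_0,\quad \partial_tu(0,\cdot)=v_0,\tag{1.1}$$

on $[0,T]\times\mathbb R^d$, $d\in\{1,2,3\}$. The centered Gaussian noise $\dot F$ has covariance $\delta_0(t-s)f(x-y)$. Here $f=\int e^{ix\cdot\xi}\mu(d\xi)$ in the sense of distributions, and both $f$ and $\mu$ are nonnegative tempered measures. Set

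$$a(r)=\Big(\int\frac{\mu(d\xi)}{r^{-2}+|\xi|^2}\Big)^{1/2}.$$

We always assume the condition of Dalang (1999), $a(1)<\infty$. Then $a$ is continuous and nondecreasing, $a(0+)=0$, and $a(cr)\le ca(r)$ for $c\ge1$.

Let $U$ be the real Hilbert space obtained from $C_c^\infty(\mathbb R^d)$ and the seminorm $\|\varphi\|_U^2=\int|\hat\varphi|^2d\mu$. It contains the finite signed measures for which this integral converges. We regard $F$ as a cylindrical Wiener process on $U$, with augmented filtration $(\mathcal F_t)$, and put $H=L^2([0,T];U)$.

Let $d\omega$ be the uniform probability on the unit sphere of $\mathbb R^3$, and let $\bar\omega$ consist of the first $d$ coordinates of $\omega$. The wave kernel $S_{r,x}$ is the image of $r\,d\omega$ under $\omega\mapsto x+r\bar\omega$. Its Fourier transform is $e^{-ix\cdot\xi}\sin(r|\xi|)/|\xi|$, so $\|S_{r,x}\|_U\le\sqrt2\,a(r)$. For $z=(t,x)$ and $h\in H$, write $S_z(s)=S_{(t-s)^+,x}$ and

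$$I[Z](z)=\int_0^T\langle Z(s)S_z(s),dF(s)\rangle_U,\qquad I^h[Z](z)=\langle ZS_z,h\rangle_H,$$

$$J[Z](z)=\int_0^T\!\!\int Z(s,y)\,S_z(s,dy)\,ds.$$

Let $X^0$ be the free wave with data $(u_0,v_0)$. The mild solution of (1.1) (see Dalang and Quer-Sardanyons (2011)) and its skeleton are defined by

$$u=X^0+I[\sigma(u)]+J[b(u)],\tag{1.2}$$

$$\Phi^h=X^0+I^h[\sigma(\Phi^h)]+J[b(\Phi^h)].\tag{1.3}$$

Denote by $|\cdot|_\gamma$ the $\gamma$-Hölder norm, supremum included; $|\cdot|_0$ is the uniform norm. For $\gamma\in[0,1)$ and a compact set $\mathcal O$, let $\mathcal E^\gamma(\mathcal O)$ be the separable Banach space of functions on $\mathcal O$ with modulus of continuity $o(\rho^\gamma)$, normed by $|\cdot|_\gamma$. Our hypotheses are the following.

(C1$_\gamma$) If $\gamma>0$, then $a(r)\sqrt{\log(1/r)}=o(r^\gamma)$ as $r\to0$. If $\gamma=0$, then
$$\int_0^{1/2}\frac{a(r)}{r\sqrt{\log(1/r)}}\,dr<\infty.$$

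(C2$_\gamma$) $X^0$ belongs to $\mathcal E^\gamma$ on every compact set.

(C3) $\sigma$ and $b$ are globally Lipschitz.

Fix a compact set $K\subset\mathbb R^d$. By the support theorem with exponent $\gamma$ we mean this statement:

(S$_\gamma$) The functions $\Phi^h$ and the paths of a version of $u$ belong to $\mathcal E^\gamma([0,T]\times K)$, and the support of the law of $u$ in this space is the closure of $\{\Phi^h,\ h\in H\}$.

Millet and Sanz-Solé (1998) considered $d=2$ and a radial function $f$, under a condition which amounts to $a(r)^2=O(r^\beta)$ with $\beta\in(0,1)$. They proved (S$_\gamma$) for $\gamma<\frac{\beta}{2(1+\beta)}$.

We show in Theorem 2.1 that for $d\le2$, (S$_\gamma$) follows from (C1$_\gamma$), (C2$_\gamma$) and (C3). By Theorem 3.1, (C1$_\gamma$) is also necessary, for each equation such that $\sigma(u_0)$ does not vanish identically in the interior of $K$. For regular data and $d=2$, this has the following consequences.

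- The bound $a(r)^2=O(r^\beta)$, with any $\beta\in(0,2]$, gives all $\gamma<\beta/2$.
- If $f(x)\asymp|x|^{\beta-2}\log^{-q}(1/|x|)$ near $0$, with $0<\beta<2$, the critical exponent $\beta/2$ is reached exactly when $q>1$.
- If $f(x)\asymp|x|^{-2}\log^{-q}(1/|x|)$, the solution exists for $q>2$, no positive exponent is possible, and (S$_0$) holds exactly when $q>3$.

The later support theorems known to us concern $d=3$. Delgado-Vences and Sanz-Solé treated Riesz kernels, first with null data (2014) and then with general data and affine $\sigma$ (2016). Delgado-Vences (2018) allows Lipschitz $\sigma$ and general data, under integral conditions on the first and second differences of $f$ taken from Hu, Huang and Nualart (2014). Theorem 2.2 needs no regularity of $f$ and reaches every subcritical exponent.

Even the Hölder continuity in Theorem 2.2 seems to be new in this generality; compare Dalang and Sanz-Solé (2009), Hu, Huang and Nualart (2014) and Huang and Tao (2026). Related regularity results are those of Millet and Morien (2000) for $d=2$, and of Khoshnevisan and Sanz-Solé (2022), who find the optimal Hölder index for additive noise. Chen, Huang, Khoshnevisan and Kim (2017) exhibit discontinuous solutions of nonlinear heat equations under Dalang's condition.

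Our result for $d=3$ is less complete than for $d\le2$. We do not prove that (C1$_\gamma$) alone suffices there. Nor do we identify the support when $\sigma$ is merely Lipschitz and $\operatorname{supp}\mu$ is Lebesgue-null, a case which the hypotheses of Delgado-Vences (2018) do not exclude.

The reduction of a support theorem to an approximation by delayed increments comes from Millet and Sanz-Solé (1994) and Bally, Millet and Sanz-Solé (1995). The delayed field $X_n^-$ used below is taken from Millet and Sanz-Solé (1998). The main new ingredients are the kernel estimates of Lemmas 4.2 and 4.3, a feedback control for non-smooth $\sigma$ in dimension three, and the converse.

**Notation.** Choose $R_0>0$ with $K\subset\{|x|\le R_0\}$ and set
$$D=\{(t,x):0\le t\le T,\ |x|\le R_0+T-t\}.$$
This convex set contains the backward light cone of each of its points, so all equations can be solved on $D$. Functions on a ball are extended to $\mathbb R^d$ by radial projection.

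We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $p\ge2$, and $|Z|_{\alpha,p}$ for the $\alpha$-Hölder norm of a field $Z$ viewed as an $L^p(\Omega)$-valued function. For a random measure $m$, $\|m\|_{U,p}$ is the $L^p(\Omega)$ norm of $\|m\|_U$. We fix a smooth radial probability density $\phi$ supported in the unit ball, and denote by $\phi_\rho$ its rescaling to radius $\rho$. Constants $C$ never depend on $n$. They may depend on $p$, except where a factor $\sqrt p$ is displayed.

**Smoothing the noise.** Let $(e_j)\subset C_c^\infty$ be an orthonormal basis of $U$, completed by zeros if $\dim U<\infty$, and put $W_j(t)=\langle F(t),e_j\rangle_U$. The functions $g_j=f*e_j$ are bounded and Lipschitz, and $\langle m,e_j\rangle_U=\int g_j\,dm$.

Let $\delta=T/n$, $t_i=i\delta$ and $\Delta_i=[t_i,t_{i+1})$, the last interval being closed. For $s\in\Delta_i$ put $s^-=t_{i-1}\vee0$. Choose $m_n\to\infty$ so slowly that $\Lambda_n=\sum_{j\le m_n}|g_j|_1$ satisfies $\Lambda_n\le\log n$ and $\Lambda_na(\delta)\to0$. Define $w_n=0$ on $\Delta_0$ and

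$$w_n(s,y)=\sum_{j\le m_n}\frac{W_j(t_i)-W_j(t_{i-1})}{\delta}\,g_j(y),\qquad s\in\Delta_i,\ i\ge1.$$

Then

$$\big\||w_n(s)|_1\big\|_p\le C\Lambda_n\delta^{-1/2}.\tag{1.4}$$

For $\varphi\in H$, let $L_n\varphi$ equal, on $\Delta_{i-1}$, the projection of $\delta^{-1}\int_{\Delta_i}\varphi(s)ds$ onto the span of $e_1,\dots,e_{m_n}$, and let it vanish on $\Delta_{n-1}$. The $L_n$ are contractions of $H$ and converge strongly to the identity. If $Z(s)$ is $\mathcal F_{s^-}$-measurable for all $s$, then $L_n(ZS_z)$ is adapted and

$$J[Zw_n](z)=\int_0^T\langle L_n(ZS_z)(s),dF(s)\rangle_U.\tag{1.5}$$

Let $M$ be $I[Z]$, $I^h[Z]$ or the field (1.5). The inequalities of Burkholder, Schwarz and Minkowski give

$$\|M(z)-M(z')\|_p\le C\sqrt p\,\Big(\int_0^T\|Z(s)(S_z(s)-S_{z'}(s))\|_{U,p}^2\,ds\Big)^{1/2}.\tag{1.6}$$

Taking $z'=(0,x)$ bounds $M(z)$ itself. The same inequality holds for $M=J[Z]$ if on the right we take $\mu=\delta_0$, for which $\|m\|_U=|m(\mathbb R^d)|$ and $a(r)=r$.

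By (1.6) and Lemma 4.1, Picard iteration in the norms $|\cdot|_{0,p}$ solves all the equations below. Gronwall's lemma also gives *local uniqueness*: two fields that solve the same equation up to a stopping time agree up to that time.

Section 2 contains the support theorems and Section 3 the converse. The kernel estimates, which depend on neither section, are proved in the Appendix.

## 2. Approximation in probability and support theorems

Our two positive results are as follows.

**Theorem 2.1.** *Let $d\le2$ and $\gamma\in[0,1)$. If (C1$_\gamma$), (C2$_\gamma$) and (C3) hold, then so does (S$_\gamma$).*

**Theorem 2.2.** *Let $d=3$ and $0\le\gamma<\theta<1$. Assume $a(r)=O(r^\theta)$, (C2$_\theta$) and (C3). Then $u$ has a version in $\mathcal E^\gamma([0,T]\times K)$. Moreover, (S$_\gamma$) holds under either of the following conditions:*

*(a) $\sigma$ has a locally Lipschitz derivative;*

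*(b) the support of $\mu$ has positive Lebesgue measure.*

Condition (b) covers the Riesz, Bessel and fractional kernels, and every nonzero integrable $f$.

Throughout this section the hypotheses of one of the two theorems are in force, with (a) or (b) assumed only where stated. Except in Step 2 of the proof of the theorems, we also suppose that $\sigma$ and $b$ are bounded and, in case (a), that $\sigma'$ is globally Lipschitz.

If $d\le2$, set $\varepsilon=1/4$. If $d=3$, fix $\gamma<\alpha_1<\alpha_2<\theta$ and set $\varepsilon=(\theta-\alpha_2)/4$. Put
$$\hat w_n(s)=w_n(s)\,1_{\{|w_n(s)|_1\le\delta^{-1/2-\varepsilon}\}},\qquad [q]_c=(-c)\vee(q\wedge c).$$
Let $h\in H$, and let $A$ and $B$ be constant multiples of $\sigma$. We distinguish three cases.

1. If $d\le2$, set $B_n=B$ and $\Psi_n(v,q)=B(v+q)-B(v)$.
2. If $d=3$ and (a) is assumed, set $B_n=B$ and $\Psi_n(v,q)=B(v+[q]_{\delta^{1/2+\varepsilon}})-B(v)$.
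3. If $d=3$ and (a) is not assumed, set $B_n=B-[B]_{\delta^{1/2}}$ and $\Psi_n=0$.

For $\tau\in[0,T]$, consider on $D$ the system

$$\begin{aligned}Y_n(\tau,\cdot)&=X^0+I[1_{[0,\tau]}A(X_n)]+I^h[1_{[0,\tau]}\sigma(X_n)]\\&\quad+J[1_{[0,\tau]}B_n(X_n^-)w_n]+J[1_{[0,\tau]}(b(X_n)+\mathcal R_n)],\end{aligned}\tag{2.1}$$

where
$$X_n=Y_n(T,\cdot),\qquad X_n^-(t,x)=Y_n(t^-,t,x),\qquad \mathcal R_n=\Psi_n(X_n^-,X_n-X_n^-)\,\hat w_n.$$
Note that $X_n^-(t,x)$ is $\mathcal F_{t^-}$-measurable. The limit equation is

$$X=X^0+I[(A+B)(X)]+I^h[\sigma(X)]+J[b(X)].\tag{2.2}$$

It is the instance of (2.1) with coefficients $(A+B,0)$, so every bound on $X_n$ applies to $X$.

Let $\Omega_n$ be the event on which $\hat w_n=w_n$ and, if $d=3$, also $\sup_D|X_n-X_n^-|\le\delta^{1/2+\varepsilon}$.

**Proposition 2.3.** *The fields $X_n$ and $X$ have versions in $\mathcal E^\gamma(D)$, $|X_n-X|_\gamma\to0$ in probability, and $P(\Omega_n)\to1$.*

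To deduce the theorems we need to know which controls may be used. Let $\mathcal S$ be the closure of $\{\Phi^h,\ h\in H\}$ in $\mathcal E^\gamma(D)$.

**Lemma 2.4.** *Let $k$ be a progressively measurable process of one of two kinds:*

*(i) $k=f*\varphi$, with $\varphi$ bounded in a finite-dimensional subspace of $C_c^\infty$;*

*(ii) $|k(s)|_{\alpha_1}\le N$ for a constant $N$, where $d=3$ and (b) holds.*

*Then the solution of*
$$v=X^0+J[b(v)+\sigma(v)k]\tag{2.3}$$
*belongs to $\mathcal S$, and the solution of*
$$v=X^0+I[\sigma(v)]+I^h[\sigma(v)]+J[b(v)+\sigma(v)k]\tag{2.4}$$
*belongs a.s. to the support of the law of $u$.*

*Proof.* In case (i), $J[\sigma(v)k]=I^\varphi[\sigma(v)]$. Thus (2.3) is solved by $\Phi^\varphi$, and (2.4) is equation (1.2) driven by $F+\int_0^\cdot(h+\varphi)ds$. By Girsanov's theorem, the law of the solution of (2.4) is equivalent to that of $u$.

Under (b), the functions $f*\varphi$, $\varphi\in C_c^\infty$, are dense in $C^1$ of any closed ball. Indeed, if a compactly supported distribution annihilates them, its Fourier transform vanishes on $\operatorname{supp}\mu$. Being real analytic, it vanishes identically.

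The set $\{|k|_{\alpha_1}\le N\}$ on the ball of radius $R_0+T$ is compact for the uniform norm. Mollify the elements of a finite net and apply the density just proved. This yields processes $k^j$ of kind (i), each taking finitely many values, with $|k^j(s)-k(s)|_0\le1/j$ and $|k^j(s)|_{\alpha_1}\le C(N+1)$ on that ball.

Let $v^j$ be the corresponding solutions. Gronwall's lemma gives $|v^j-v|_{0,2}\to0$. Lemma 4.3 and Gronwall's lemma, used as in (2.10) below, bound $|v^j|_{\alpha_1,p}$ uniformly in $j$, for every $p$. By Kolmogorov's criterion, $v^j\to v$ in probability in $\mathcal E^\gamma(D)$. Both target sets are closed, so the lemma follows. □

*Proof of Theorems 2.1 and 2.2.* Restriction to $[0,T]\times K$ is continuous, so it suffices to work in $\mathcal E^\gamma(D)$.

*Step 1: bounded coefficients.* The regularity of $u$ and $\Phi^h$ is part of Proposition 2.3. Let $B=\pm\sigma$. On $\Omega_n$, for $n$ large,

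$$B_n(X_n^-)w_n+\mathcal R_n=\sigma(X_n)k_n,\tag{2.5}$$

where $k_n=\pm\hat w_n$ in cases 1 and 2, and in case 3

$$k_n=\frac{B_n(X_n^-)\,\sigma(X_n)}{\sigma(X_n)^2\vee(\delta/4)}\,\hat w_n.$$

To check case 3, note that $B_n(X_n^-)\ne0$ implies $|\sigma(X_n^-)|>\delta^{1/2}$, and hence $|\sigma(X_n)|\ge\delta^{1/2}/2$ on $\Omega_n$.

In case 3, $\sup_s|k_n(s)|_{\alpha_1}$ is a.s. finite, by Proposition 2.7 below. Choose $N_n$ so that it exceeds $N_n$ with probability at most $1/n$. Remove that event from $\Omega_n$, and replace $k_n(s)$ by $0$ whenever $|k_n(s)|_{\alpha_1}>N_n$. Lemma 2.4 now applies to $k_n$ in cases 1 and 2, and in case 3 under (b).

Take $A=0$, $B=\sigma$, $h=0$. Then $X=u$, and on $\Omega_n$ the field $X_n$ solves (2.3) with $k=k_n$. Hence $X_n\in\mathcal S$ on $\Omega_n$, and Proposition 2.3 gives $u\in\mathcal S$ a.s.

Next take $A=\sigma$, $B=-\sigma$ and any $h$, so that $X=\Phi^h$. Up to the first time at which (2.5) fails, $X_n$ solves (2.4) with $k=k_n$. By local uniqueness, $X_n$ lies in the support of the law of $u$ a.s. on $\Omega_n$. So does its limit $\Phi^h$.

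*Step 2: general coefficients.* Multiply $\sigma$ and $b$ by $\chi(\cdot/N)$, where $\chi\in C_c^\infty$ equals $1$ on $[-1,1]$. The resulting $\sigma_N,b_N$ have Lipschitz and linear growth constants bounded in $N\ge1$. Let $u^N$ be the corresponding solution. We claim that $\sup_D|u^N|$ is bounded in probability, uniformly in $N$.

For $d=3$ this follows from Lemma 4.3, Gronwall's lemma and Kolmogorov's criterion, since (2.10) with $B=0$ involves only those constants.

For $d\le2$, let $c_0=1+2\sup_D|X^0|$ and $\lambda\ge1$. Let $\tau$ be the first time at which $e^{-\lambda t}\sup_x|u^N(t,x)|\ge c_0$. Up to $\tau$, the fields $e^{-\lambda s}\sigma_N(u^N)$ and $e^{-\lambda s}b_N(u^N)$ are bounded independently of $N$ and $\lambda$. Hence $e^{-\lambda t}|J[b_N(u^N)]|\le C\lambda^{-2}$ up to $\tau$.

Set $M(t,x)=e^{-\lambda t}I[1_{[0,\tau]}\sigma_N(u^N)](t,x)$. For $t'\le t$, split the difference of its kernels as
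$$e^{-\lambda(t-s)}(S_z-S_{z'})+(e^{-\lambda(t-t')}-1)e^{-\lambda(t'-s)}S_{z'}.$$
With $\rho=|z-z'|$ and $\bar a$ as in (4.1), Lemma 4.2(i) gives

$$\|M(z)-M(z')\|_p\le C\sqrt p\,\lambda^{-1/2}\big(\bar a(\rho)+1\wedge\lambda\rho\big)\le C\sqrt p\,\lambda^{-1/4}\big(\bar a(\rho)+\rho^{1/4}\big).$$

Since (C1$_\gamma$) implies (C1$_0$), Lemma 4.4 yields $E\sup_D|M|\le C\lambda^{-1/4}$. For large $\lambda$ we get $P(\sup_D|u^N|\ge c_0e^{\lambda T})\le P(\tau\le T)\le C\lambda^{-1/4}$, which proves the claim.

By local uniqueness, $u=u^N$ until $|u^N|$ reaches $N$. Hence $u$ has a version in $\mathcal E^\gamma(D)$, and the laws of $u$ and $u^N$ agree on the open set $\{|g|_0<N\}$. The two families of skeletons also have the same intersection with this set. Apply Step 1 and let $N\to\infty$. □

We turn to Proposition 2.3, starting with the effect of the delay.

**Lemma 2.5.** *For every $p$,*
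$$|X_n-X_n^-|_{0,p}\le C\delta^{1/2}\big(a(\delta)+\delta^{1/2}\big),\qquad |\mathcal R_n|_{0,p}\to0,\tag{2.6}$$
$$|Y_n(\tau,\cdot)-Y_n(\tau',\cdot)|_{0,p}\le C|\tau-\tau'|^{1/2}.\tag{2.7}$$

*Proof.* The difference $X_n-X_n^-$ consists of the integrals in (2.1) taken over $[t^-,t]$, where $t-s\le2\delta$. By (1.6) and Lemma 4.1, the first three contribute $C\delta^{1/2}a(\delta)$. The last contributes at most $C\delta^2\delta^{-1/2-\varepsilon}\le C\delta$.

Since $|\Psi_n(v,q)|\le C|q|$, Hölder's inequality and (1.4) give $|\mathcal R_n|_{0,p}\le C\Lambda_n(a(\delta)+\delta^{1/2})\to0$. With this bound, (2.7) follows from (1.6). □

For $d\le2$ we fix $\kappa$, $\alpha$ and a modulus $\varpi$ as follows.

- If $\gamma<1/2$, take $\kappa\in(\gamma,1/2)$, $\alpha=0$ and $\varpi=\bar a$.
- If $\gamma\ge1/2$, take $\kappa\in(\gamma,1)$, $\alpha\in(0,1/2)$ with $\kappa<1/(2-2\alpha)$, and $\varpi(\rho)=a(\rho)+\rho^\kappa$.

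In both cases $\varpi$ satisfies (C1$_\gamma$) in place of $a$; see (4.2). Lemma 4.2 gives

$$\|Z(S_z(s)-S_{z'}(s))\|_U\le C|Z|_\alpha\,\varpi(|z-z'|).\tag{2.8}$$

Apply the same lemma with $\mu=\delta_0$ to the functions $y\mapsto E[\zeta Z(s,y)]$, with $\zeta$ in the unit ball of the dual of $L^p$. For $0<\alpha'<1/2$ and $\kappa'<1/(2-2\alpha')$, we obtain

$$|J[Z]|_{1/2,p}\le C|Z|_{0,p},\qquad |J[Z]|_{\kappa',p}\le C\sup_s|Z(s)|_{\alpha',p}.\tag{2.9}$$

**Proposition 2.6.** *If $d\le2$, the sequence $(X_n)$ is tight in $\mathcal E^\gamma(D)$.*

*Proof.* By Ascoli's theorem, it suffices to give each term of $X_n$ a fixed modulus of continuity $o(\rho^\gamma)$, up to a factor bounded in probability.

Let $\gamma<1/2$. The first three integrals in (2.1) have bounded coefficients, so (1.6), (2.8) and Lemma 4.4 apply to them. The last is bounded in $|\cdot|_{1/2,p}$ for all $p$, by (2.6) and (2.9), and Kolmogorov's criterion applies to it.

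Let $\gamma\ge1/2$. Then $\bar a(\rho)=O(\rho^\beta)$ for all $\beta<1/2$. Lemma 4.2(i), (2.7), (2.9) and Kolmogorov's criterion show that, for these $\beta$, the $\beta$-Hölder norm of $Y_n$ on $[0,T]\times D$ is bounded in every $L^p$. Hence so is $\sup_s(|X_n(s)|_\alpha+|X_n^-(s)|_\alpha)$.

In each of the first three integrals, replace the coefficient $Z(s)$ by $Z(s)1_{\{|Z(s)|_\alpha\le N\}}$. This preserves its measurability properties, and changes the integral only on an event of probability at most $C/N$. The modified integrals are covered by (2.8) and Lemma 4.4. The term $J[b(X_n)]$ is bounded in $|\cdot|_{\kappa,p}$ by (2.9).

It remains to treat $J[\mathcal R_n]$. By (1.6), (2.8) and (2.9), all the terms of $Y_n(\tau,\cdot)$ not containing $\mathcal R_n$ are bounded in $|\cdot|_{\gamma,p}$, uniformly in $\tau$. Call $\beta\in(0,\gamma]$ *admissible* if $\sup_{n,\tau}|Y_n(\tau,\cdot)|_{\beta,p}<\infty$ for all $p$. Every $\beta<1/2$ is admissible.

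If $\beta$ is admissible, then $B(X_n(s))-B(X_n^-(s))$ is bounded in $|\cdot|_{\beta,2p}$. By (2.6) it is $O(\delta)$ in $|\cdot|_{0,2p}$. For $\alpha'<\beta/2$, interpolation and (1.4) give

$$|\mathcal R_n(s)|_{\alpha',p}\le C\delta^{1-\alpha'/\beta}\,\delta^{-1/2}\log n\le C.$$

By (2.9), $J[1_{[0,\tau]}\mathcal R_n]$ is then bounded in $|\cdot|_{\kappa',p}$ for all $\kappa'<1/(2-\beta)$, so $\kappa'\wedge\gamma$ is admissible. The iterates of $\beta\mapsto1/(2-\beta)$ increase to $1$, and after finitely many steps $\gamma$ is admissible. One more step bounds $J[\mathcal R_n]$ in $|\cdot|_{\kappa',p}$ for some $\kappa'>\gamma$ and all $p$. Kolmogorov's criterion completes the proof. □

**Proposition 2.7.** *If $d=3$, then $\sup_{n,\tau}|Y_n(\tau,\cdot)|_{\alpha_2,p}<\infty$ for every $p$. In particular, $(X_n)$ is tight in $\mathcal E^\gamma(D)$.*

*Proof.* Set $y(t)=\sup_{\tau,\,s\le t}|Y_n(\tau,s,\cdot)|_{\alpha_2,p}$ and $e(t)=\sup_{s\le t}|\mathcal R_n(s)|_{\alpha_2,p}$. By (1.6) and Lemma 4.3,

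$$y(t)^2\le C+C\int_0^t\big(y(s)^2+e(s)^2\big)\,ds.\tag{2.10}$$

For fixed $n$ we have $e\le C_n(1+y)$. The same inequalities bound the Picard iterates, so $y$ and $e$ are finite.

In case 3, $e=0$. In case 2, $\Psi_n(v,q)$ vanishes at $q=0$, and has Lipschitz constant $C$ in $q$ and $C\delta^{1/2+\varepsilon}$ in $v$. Therefore

$$|\mathcal R_n(s)|_{\alpha_2,p}\le Cy(s)+C\delta^{-1/2-\varepsilon}|X_n(s)-X_n^-(s)|_{\alpha_2,p}.$$

Lemma 4.3 with $r\le2\delta$, together with (2.6), gives

$$|X_n(s)-X_n^-(s)|_{\alpha_2,p}\le C\delta^{1/2+2\varepsilon}\big(1+y(s)+e(s)\big).$$

Thus $e\le C(1+y)$ for large $n$, and Gronwall's lemma bounds $y$ and $e$ uniformly. A further application of (1.6) and Lemma 4.3 bounds the increments in $(t,x)$. □

**Proposition 2.8.** *In all three cases, $|X_n-X|_{0,2}\to0$.*

*Proof.* Let $y_n(t)=\sup_x\|X_n(t,x)-X(t,x)\|_2^2$. By (1.5), and because $L_n$ is a contraction,

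$$\begin{aligned}\|J[B_n(X_n^-)w_n](z)-I[B(X)](z)\|_2^2&\le2E\|(B_n(X_n^-)-B(X))S_z\|_H^2\\&\quad+2E\|(L_n-\mathrm{Id})(B(X)S_z)\|_H^2.\end{aligned}$$

The map $z\mapsto B(X)S_z$ is continuous from $D$ to $L^2(\Omega;H)$, by Lemma 4.2(i), or by Lemma 4.3 and Proposition 2.7. Its range is compact, so the last term tends to $0$ uniformly in $z$.

Since $B_n\to B$ uniformly, (2.6) bounds the other term by $o(1)+C\int_0^ty_n(s)ds$. The remaining terms of $X_n-X$ obey the same bound, by (2.6) and the Lipschitz property. Gronwall's lemma finishes the proof. □

*Proof of Proposition 2.3.* The sequence $X_n-X$ is tight in $\mathcal E^\gamma(D)$ and tends to $0$ in $L^2$ at each point. Hence it tends to $0$ in probability in that space. By (1.4), $P(\hat w_n\ne w_n)\le Cn(\Lambda_n\delta^\varepsilon)^p$, which tends to $0$ for $p$ large.

Let $d=3$. By (2.7) and Proposition 2.7, $Y_n$ is Hölder continuous on $[0,T]\times D$ of some order $\beta>0$, with norm bounded in probability. In each strip $\{t\in\Delta_i\}$ of $D$, take a grid of mesh $\delta^{1/\beta}$. Moving to the nearest grid point of the same strip changes $X_n-X_n^-$ by $O(\delta)$ in probability, uniformly on $D$. By (2.6), the probability that $|X_n-X_n^-|>\frac12\delta^{1/2+\varepsilon}$ at some grid point is at most $C\delta^{\varepsilon p-4/\beta}$. Taking $p$ large gives $P(\Omega_n)\to1$. □

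## 3. Necessity of the condition on the noise

We now show that when (C1$_\gamma$) fails, the law of $u$ gives no mass to $\mathcal E^\gamma$.

**Theorem 3.1.** *Let $\gamma\in[0,1)$, assume (C2$_\gamma$) and (C3), and suppose that $\sigma(u_0(x_0))\ne0$ at an interior point $x_0$ of $K$. If $d=3$, suppose also that $\sigma$ is constant. If a version of $u$ belongs to $\mathcal E^\gamma([0,T]\times K)$ with positive probability, then (C1$_\gamma$) holds. In particular, for $d\le2$, (S$_\gamma$) is equivalent to (C1$_\gamma$).*

We use three classical facts about a centered Gaussian field $G$ with metric $d_G(x,y)=\|G(x)-G(y)\|_2$; see Ledoux and Talagrand (1991, Chapters 3 and 13).

- *Sudakov's inequality.* On $N$ points at mutual distance at least $v$, $E\max G\ge cv\sqrt{\log N}$.
- *Concentration.* $\operatorname{Var}(\sup G)\le C\sup_x\operatorname{Var}G(x)$.
- *Fernique's theorem.* If $G$ is stationary and continuous, and $\mathcal N(s)$ is the number of $d_G$-balls of radius $s$ needed to cover a cube $Q$, then
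$$\int_0^\infty\sqrt{\log\mathcal N(s)}\,ds\le C\big(E\sup_QG+\|G(0)\|_2\big).$$
By scaling, $C$ depends only on $d$.

For $R\ge1$ put $\Theta(R)=\int_{|\xi|>R}|\xi|^{-2}\mu(d\xi)$. A dyadic decomposition gives, for $r\le1$,

$$a(r)^2\le Cr^2+C\sum_{1\le2^j\le1/r}(2^jr)^2\,\Theta(2^j)\le C\big(r+\Theta(r^{-1/2})\big).\tag{3.1}$$

The next lemma exploits the fact that positivity of $f$ prevents $\mu$ from concentrating. Lower bounds of this kind are familiar for random Fourier series; see Marcus and Pisier (1981).

**Lemma 3.2.** *Let $\nu$ be the restriction of $|\xi|^{-2}\mu$ to a symmetric subset of $\{|\xi|>R\}$, with total mass $v^2>0$. Let $G$ be a stationary Gaussian field with spectral measure at least $c^2\nu$. Then every cube $Q$ contains at least $c_QR^2v^2$ points at mutual $d_G$-distance at least $cv$, where $c_Q>0$ depends only on $Q$ and $\mu$.*

*Proof.* Since $f\ge0$, the quantity
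$$\int e^{-|\xi-\eta|^2}\mu(d\xi)=C\int e^{-|x|^2/4}e^{-i\eta\cdot x}f(dx)$$
is largest at $\eta=0$. Hence

$$\int e^{-|x|^2/4}|\hat\nu(x)|^2dx=C\iint e^{-|\xi-\eta|^2}\nu(d\xi)\nu(d\eta)\le CR^{-2}v^2.$$

We have $d_G(x,0)^2\ge2c^2(v^2-\hat\nu(x))$, so $d_G(x,0)<cv$ forces $\hat\nu(x)>v^2/2$. By Chebyshev's inequality, an open $d_G$-ball of radius $cv$ centered in $Q$ meets $Q$ in a set of measure at most $C_Q/(R^2v^2)$. The balls centered at a maximal separated family cover $Q$, which gives the count. □

*Proof of Theorem 3.1.* We treat $\gamma<1/2$ first. When $\gamma\ge1/2$ we may therefore assume (C1$_\beta$) for all $\beta<1/2$. Choose $\kappa,\alpha,\varpi$ as before (2.8). For $d\le2$, that inequality is then available in both ranges of $\gamma$.

Let $\Omega'$ be the event that $u$, restricted to a countable dense set, extends to an element of $\mathcal E^\gamma([0,T]\times K)$. Then $P(\Omega')>0$. Since $u$ is $L^2$-continuous, we may identify it with this extension on $\Omega'$.

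Put $\sigma_0=\sigma(u_0(x_0))$ and fix $\eta>0$. For $t\le1$ small enough, there is an event $\Omega''\subset\Omega'$ with $P(\Omega'')\ge P(\Omega')/2$ on which $|\sigma(u)-\sigma_0|_\alpha\le\eta$ in the cylinder $[0,t]\times\{|x-x_0|\le4t\}$.

There is a predictable field $Z$ with $|Z(s)|_\alpha\le\eta$ everywhere, which on $\Omega''$ equals $\sigma(u)-\sigma_0$ in this cylinder. If $d=3$, take $Z=0$. If $d\le2$ and $\alpha=0$, truncate the values. If $d\le2$ and $\alpha>0$, then $u$ is continuous by Theorem 2.1, and we put $Z(s)=0$ whenever the norm exceeds $\eta$. Set

$$V=t^{-1/2}I[1](t,\cdot),\qquad V'=\sigma_0^{-1}t^{-1/2}I[Z](t,\cdot).$$

By the local property of stochastic integrals, on $\Omega''$ and for $|x-x_0|\le3t$,

$$V+V'=\sigma_0^{-1}t^{-1/2}\big(u-X^0-J[b(u)]\big)(t,\cdot).\tag{3.2}$$

The right side has modulus of continuity $o(\rho^\gamma)$, because $J[b(u)](t,\cdot)$ is a superposition of translates of the functions $b(u(s,\cdot))$.

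Below, $c$ and $C$ do not depend on $\eta$ or $t$, and $Q$ is the cube of diameter $t$ centered at $x_0$. The field $V$ is stationary and Gaussian. On $\{|\xi|>1/t\}$ its spectral measure is at least $\frac14|\xi|^{-2}\mu$, since there $\int_0^t\sin^2(s|\xi|)ds\ge t/4$. Moreover,

$$d_V(x,y)\le Ca(|x-y|),\qquad\|V'(x)-V'(y)\|_p\le C\eta\sqrt p\,\varpi(|x-y|).\tag{3.3}$$

*Step 1: $\Theta(R)\log R=o(R^{-2\gamma})$.* Otherwise there is a sequence $R_n\to\infty$ along which $R_n^{2\gamma}\Theta(R_n)\log R_n$ is bounded below by a positive number. Then $R_n^{2\kappa}\Theta(R_n)\to\infty$. Replace $R_n$ by a point of $[1,R_n]$ at which $R^{2\kappa}\Theta(R)$ is at least half its supremum on that interval. The new sequence still tends to infinity. It keeps the lower bound, up to a factor $2$, because $R^{2(\kappa-\gamma)}/\log R$ is eventually increasing.

Write $\rho=1/R_n$ and $v^2=\Theta(R_n)$. We now have $\Theta(R)\le2(R_n/R)^{2\kappa}v^2$ for $R\le R_n$, and $\rho^\kappa\le v$ for large $n$. By (3.1), $a(r)\le C(r/\rho)^\kappa v$ on $[\rho,1]$. It follows that $a(\rho)\le\varpi(\rho)\le Cv$.

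Let $G=V-V*\phi_\rho$ and $G'=V'-V'*\phi_\rho$. Since $|1-\hat\phi|\ge c$ outside the unit ball, Lemma 3.2 provides, for large $n$, $N=\lfloor R_n^{1-\gamma}\rfloor$ points of $Q$ at mutual $d_G$-distance at least $cv$. Put $s_n=v\sqrt{\log N}$, so that $\rho^\gamma=O(s_n)$. Taking suprema over these points, we have

$$E\sup G\ge cs_n,\qquad\operatorname{Var}(\sup G)=o(s_n^2),\qquad E\sup|G'|\le C\eta s_n.\tag{3.4}$$

The first bound is Sudakov's. The second holds because $\operatorname{Var}G(x)\le Cv^2$. The third follows from (3.3) with $p=\log N$.

By (3.2), $\sup|G+G'|=o(s_n)$ on $\Omega''$. Hence $\sup|G'|\ge cs_n/2$ on $\Omega''$, outside an event whose probability tends to $0$. Markov's inequality gives $P(\Omega')\le C\eta$, which is false for small $\eta$. This proves Step 1. For $\gamma>0$, (C1$_\gamma$) now follows from (3.1).

*Step 2: the case $\gamma=0$.* Put $R_k=2^{2^k}$, $v_k^2=\Theta(R_k)$ and $s_n=\sum_{k\le n}2^{k/2}v_k$. By (3.1), (C1$_0$) holds if $(s_n)$ is bounded. Suppose that $s_n\to\infty$. Let $\rho=1/R_n$, and now take $G=V*\phi_\rho$ and $G'=V'*\phi_\rho$. We check (3.4), with suprema over $Q$.

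At distance $r$, the increments of $G'$ have $L^p$ norm at most $C\eta\sqrt p\,\min(\bar a(r),r/\rho)$. For $r\le\rho^2$ the minimum is at most $\sqrt r$. For $\rho^2\le r\le1$ it is at most $C(r^{1/4}+\Theta(r^{-1/4})^{1/2})$, by (3.1) and (4.2). Also $\|G'(x_0)\|_2\le C\eta$. Lemma 4.4, applied on the unit ball around $x_0$, gives $E\sup_Q|G'|\le C\eta(1+s_n)$.

Next, $\hat\phi\ge1/2$ on the unit ball. Choose $k_0$ with $R_{k_0}\ge1/t$, and apply Lemma 3.2 to $\{R_k<|\xi|\le R_n\}$ for $k_0\le k<n$. We obtain $\mathcal N(cs)\ge c_QR_k^2s^2$ whenever $s<v_k-v_n$. A geometric sum is comparable to its largest term, so

$$\sum_{k_0\le k<n}2^{k/2}1_{\{s<v_k-v_n\}}\le C\sqrt{\log\mathcal N(cs)}+C\sqrt{\log^+\big(1/(c_Qs^2)\big)}.$$

Integrate over $s\in(0,v_0)$. Since $2^{n/2}v_n\to0$ by Step 1, the left side gives $s_n-O(1)$ as $n\to\infty$. The variance of $G(0)$ is bounded. Fernique's theorem and concentration therefore give the first two bounds of (3.4) for large $n$.

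By (3.2), $\sup_Q|G+G'|$ stays bounded on $\Omega''$. We reach the same contradiction as in Step 1. □

## 4. Appendix

Here we prove the estimates on the wave kernel and record a chaining lemma. Throughout,
$$S=S_{r,x},\quad S'=S_{r',x'},\qquad 0\le r'\le r\le T,\qquad |r-r'|+|x-x'|\le\rho\le1.$$
Larger distances are handled by bounding $S$ and $S'$ separately. For a function $g$ on the sphere, $M_{r,x}[g]$ denotes the image of $rg(\omega)d\omega$ under $\omega\mapsto x+r\bar\omega$. Set

$$\bar a(\rho)=\sum_{k\ge0}2^{-k/2}a(1\wedge2^k\rho).\tag{4.1}$$

Then $\bar a(2^k\rho)\le2^{k/2}\bar a(\rho)$ and, for $0<c<1$,

$$\bar a(\rho)\le\sum_{2^k\le\rho^{-c}}2^{-k/2}a(2^k\rho)+C\rho^{c/2}\le Ca(\rho^{1-c})+C\rho^{c/2}.\tag{4.2}$$

Taking $c>2\gamma$ shows that $\bar a$ inherits (C1$_\gamma$) from $a$ when $\gamma<1/2$. Use the first bound if $\gamma>0$ and the second if $\gamma=0$.

We shall also use the usual dyadic decomposition. If $|Z|_\alpha\le1$, differences of successive mollifications give

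$$Z=\sum_{\ell=1,\frac12,\frac14,\dots}\ell^\alpha Z_\ell,\qquad|\nabla^iZ_\ell|_0\le C\ell^{-i},\quad i=0,1,2.\tag{4.3}$$

The same holds for random fields, with the norms $|\cdot|_{\alpha,p}$ and $|\cdot|_{0,p}$.

**Lemma 4.1.** *Let $m$ be a finite positive measure. If $|m'|\le m$, then $\|m'\|_U\le\|m\|_U$. For a measurable random field $Z$, $\|Zm\|_{U,p}\le|Z|_{0,p}\|m\|_U$.*

*Proof.* Replace $\mu$ by $e^{-\eta|\xi|^2}\mu$. Then $f$ becomes a bounded, smooth, nonnegative function, and $\|m'\|_U^2=\iint f(y-y')m'(dy)m'(dy')$. The first claim is immediate, and the second is Minkowski's inequality in $L^{p/2}$. Let $\eta\downarrow0$ and use monotone convergence. □

**Lemma 4.2.** *Let $d\le2$.*

*(i) We have $\big\||S-S'|\big\|_U\le C\bar a(\rho)$.*

*(ii) Suppose that $a(s)=O(s^\theta)$ for every $\theta<1/2$. If $0<\alpha<1/2$ and $\kappa<1/(2-2\alpha)$, then for deterministic $Z$,*
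$$\|Z(S-S')\|_U\le C|Z|_\alpha\big(a(\rho)+\rho^\kappa\big).$$

*Proof.* The case $d=1$ follows by projection from the case $d=2$ with spectral measure $\mu\otimes\delta_0$. If $r\le8\rho$, both claims follow from Lemma 4.1. So let $d=2$, $r>8\rho$ and $x=0$. The density of $S$ is $(2\pi)^{-1}(r^2-|y|^2)^{-1/2}$ on $\{|y|<r\}$.

For $0<\eta\le2r$ put $N_\eta=(r\eta)^{-1/2}1_{\{||y|-r|\le\eta\}}$. Let $\varsigma$ be the uniform probability on the circle of radius $r$, and $p_\eta$ the Gaussian density with standard deviation $\eta$. Then $N_\eta\le C(r\eta)^{1/2}\varsigma*p_\eta$ and $|\hat\varsigma(\xi)|^2\le C/(1+r|\xi|)$. By Lemma 4.1,

$$\|N_\eta\|_U^2\le C\int\frac{\eta\,e^{-\eta^2|\xi|^2}}{1+|\xi|}\mu(d\xi)\le C\sum_{k\ge0}2^{-k}a(1\wedge2^k\eta)^2\le C\bar a(\eta)^2.\tag{4.4}$$

For the middle inequality, compare integrands, using $k=0$ when $|\xi|\ge1/\eta$ and $2^k\eta\asymp1/(1+|\xi|)$ otherwise.

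(i) Let $G=\sum2^{-k}N_{2^k\rho}$, summed over $k\ge2$ with $2^k\rho\le2r$. By (4.4), $\|G\|_U\le C\bar a(\rho)$. Consider the four functions $S$, $S'$, $S*\phi_\rho$ and $S'*\phi_\rho$.

- Where $r-|y|\ge4\rho$, the mean value theorem shows that they differ from each other by at most $C\rho r^{-1/2}(r-|y|)^{-3/2}\le CG$.
- Where $||y|-r|\le4\rho$, the last two are at most $C(r\rho)^{-1/2}\le CG$.
- Elsewhere all four vanish.

Thus $|S*\phi_\rho-S'*\phi_\rho|$ and the negative parts of $S-S*\phi_\rho$ and $S'-S'*\phi_\rho$ are everywhere at most $CG$. Consequently

$$|S-S'|\le(S-S*\phi_\rho)+(S'-S'*\phi_\rho)+CG.$$

The two terms in parentheses have Fourier transforms bounded by $\min(\rho,2/|\xi|)$, hence norms at most $Ca(\rho)$. Lemma 4.1 gives (i).

(ii) Fix $\theta<1/2$, so that $\bar a(\eta)\le C\eta^\theta$. Suppose first that $|Z|\le1$, that $Z$ has Lipschitz constant $1/\ell$, and that $4\rho\le\eta\le\ell\le1$. Set
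$$\psi(y)=1\wedge\Big(2-\frac{r-|y|}{\eta}\Big)^+,\qquad g(\omega)=(Z\psi)(r\bar\omega),\qquad g'(\omega)=(Z\psi)(x'+r'\bar\omega).$$
Then

$$Z(S-S')=Z(1-\psi)(S-S')+M_{r',x'}[g-g']+\big(M_{r,0}[g]-M_{r',x'}[g]\big).$$

The first term is dominated by $C(\rho/\eta)\sum2^{-k}N_{2^k\eta}$, summed over $k\ge0$ with $2^k\eta\le2r$. For the second, $|g-g'|\le2\rho/\eta$, and $g-g'$ vanishes unless $r'(1-|\bar\omega|)\le4\eta$. So the second term is dominated by $(2\rho/\eta)|S_{r',x'}-S_{(r'-4\eta)^+,x'}|$. By (4.4) and (i), both terms have norm at most $C\rho\eta^{\theta-1}$.

For the third term, fix $\xi\ne0$ and put $e=\xi/|\xi|$. Use spherical coordinates in which $\bar\omega=\cos\vartheta\,e+\sin\vartheta\cos\varphi\,e^\perp$. The variable $s=\cos\vartheta$ is uniform on $[-1,1]$. Let $\tilde g(s)$ be the average of $g$ over $\varphi$, extended by $0$ outside $[-1,1]$. Integration by parts gives

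$$\widehat{M_{r',x'}[g]}(\xi)=\frac1{2i|\xi|}\int e^{-i(x'\cdot\xi+r'|\xi|s)}\,d\tilde g(s),$$

and likewise for $(r,0)$. The Fourier transform of the third term is therefore at most $\min(\rho,1/|\xi|)$ times the total variation of $\tilde g$.

Along each meridian, $\psi(r\bar\omega)$ has variation at most $2$, and $Z(r\bar\omega)$ has derivative at most $r/\ell$. Moreover $\psi(r\bar\omega)$ vanishes unless $1-|\bar\omega|^2=\sin^2\vartheta\sin^2\varphi\le4\eta/r$. This set has $d\vartheta\,d\varphi$-measure at most $C(\eta/r)^\theta$, because $|\sin\vartheta\sin\varphi|^{-2\theta}$ is integrable. So the total variation of $\tilde g$ is at most $C(1+\eta^\theta/\ell)$. We have proved

$$\|Z(S-S')\|_U\le C(1+\eta^\theta/\ell)\,a(\rho)+C\rho\,\eta^{\theta-1}.\tag{4.5}$$

Now let $|Z|_\alpha\le1$. Choose $q$ slightly larger than $2-2\alpha$, and then $\theta$ close to $1/2$, so that $\alpha+q\theta>1$ and $\theta+\alpha/q>\kappa$. In the decomposition (4.3), apply (4.5) with $\eta=\ell^q$ when $\ell^q\ge4\rho$, and apply (i) otherwise. The resulting bound is

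$$C\sum_{\ell^q\ge4\rho}\Big[(\ell^\alpha+\ell^{\alpha+q\theta-1})a(\rho)+\rho\,\ell^{\alpha-q(1-\theta)}\Big]+C\sum_{\ell^q<4\rho}\ell^\alpha\rho^\theta.$$

Since $\alpha<q(1-\theta)$, it is at most $C(a(\rho)+\rho^{\theta+\alpha/q})$. □

In dimension three, $S$ and $S'$ are mutually singular, and $|S-S'|$ is not small. Earlier arguments transfer the increments of the kernel to $f$. We put them instead on a weighted convolution of two spherical measures, whose unweighted form appears in Hu, Huang and Nualart (2014).

**Lemma 4.3.** *Let $d=3$, $0<\alpha<\theta<1$ and $a(s)=O(s^\theta)$. Then*
$$\|Z(S-S')\|_{U,p}\le C\,r^{\theta-\alpha}\rho^\alpha\,|Z|_{\alpha,p}.$$

*Proof.* The regularization in the proof of Lemma 4.1 does not increase $a$, so we may suppose $f$ smooth and bounded. The Fourier transform of $e^{-|w|/\lambda}/(4\pi|w|)$ is $(\lambda^{-2}+|\xi|^2)^{-1}$. Hence, for all $y\in\mathbb R^3$,

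$$\int_{|w|\le\lambda}\frac{f(w+y)}{|w|}\,dw\le Ca(\lambda)^2.\tag{4.6}$$

We claim that if $\ell\le1$ and $|\nabla^ig|_{0,p}\le\ell^{-i}$ for $i=0,1,2$, then

$$\|M_{r,x}[g]-M_{r',x'}[g]\|_{U,p}\le C\min(\rho/\ell,r)^\theta.\tag{4.7}$$

Put $\lambda=16\rho/\ell$. If $\lambda\ge r$, use Lemma 4.1. Assume $\lambda<r$. By a fixed partition of unity, assume also that the support of $g$ has diameter at most $1/4$.

Under $r_1r_2\,d\omega_1d\omega_2$, the vector $v=r_1\omega_1-r_2\omega_2$ has density $(8\pi|v|)^{-1}$ on $\{|r_1-r_2|<|v|<r_1+r_2\}$, because $\omega_1\cdot\omega_2$ is uniform on $[-1,1]$. Given $v$,

$$\omega_1=c\frac v{|v|}+\sqrt{1-c^2}\,e,\qquad\omega_2=\frac{r_1\omega_1-v}{r_2},\qquad c=\frac{|v|^2+r_1^2-r_2^2}{2r_1|v|},$$

where $e$ is uniform on the unit circle orthogonal to $v$. Let $\mathcal K(r_1,r_2,v)$ be the above density times the average over $e$ of $g(\omega_1)g(\omega_2)$.

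Let $(r(s),x(s))$, $s\in[0,1]$, run along the segment from $(r,x)$ to $(r',x')$, and put $k_{s,s'}(w)=\mathcal K(r(s),r(s'),w-x(s)+x(s'))$. Then

$$\|M_{r,x}[g]-M_{r',x'}[g]\|_U^2=\int f(w)\,(k_{0,0}-k_{0,1}-k_{1,0}+k_{1,1})(w)\,dw.$$

By (4.6), the region $|w|\le\lambda$ contributes at most $Ca(\lambda)^2$ in $L^{p/2}$.

For $|w|>\lambda$, the arguments of $\mathcal K$ satisfy $r_1,r_2\in[15r/16,r]$, $|v|\ge15|r_1-r_2|$ and $|v|\asymp|w|$. The condition on the support of $g$ gives $\mathcal K=0$ for $|v|\ge r/2$. For $|v|\le r$ we have $|c|\le2/3$. Parametrize $e$ by a local orthonormal frame depending smoothly on $v/|v|$. The formulas above then show that the derivatives of order $i\le2$ of $c$, $\omega_1$ and $\omega_2$ in $(r_1,r_2,v)$ are $O(|v|^{-i})$. Hence

$$\|\partial_s\partial_{s'}k_{s,s'}(w)\|_{p/2}\le C\rho^2\ell^{-2}|w|^{-3}\,1_{\{|w|\le r\}}.$$

Integrate over $s,s'$, and apply (4.6) on dyadic shells. The region $|w|>\lambda$ contributes at most
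$$C\sum_{j\ge0,\ 2^j\lambda\le2r}4^{-j}a(2^j\lambda)^2\le C\lambda^{2\theta}.$$
This proves (4.7).

Finally let $|Z|_{\alpha,p}\le1$, $g=Z(x+r\,\cdot)$ and $g'=Z(x'+r'\,\cdot)$. Then

$$Z(S-S')=\big(M_{r,x}[g]-M_{r',x'}[g]\big)+M_{r',x'}[g-g'].$$

The last term has norm at most $C\rho^\alpha r^\theta$, by Lemma 4.1. For the first, decompose $g$ as in (4.3) and use (4.7). Its norm is at most $C\sum_\ell\ell^\alpha\min(\rho/\ell,r)^\theta\le C\rho^\alpha r^{\theta-\alpha}$. □

The last lemma is a standard form of the Garsia–Rodemich–Rumsey inequality.

**Lemma 4.4.** *Let $\varpi$ be continuous and nondecreasing, and satisfy (C1$_\gamma$) in place of $a$. Let $M$ be a random field on a compact convex set of dimension at most $4$, with $\|M(z)-M(z')\|_p\le\sqrt p\,\varpi(|z-z'|)$ for all $p\ge2$. Then a version of $M$ satisfies*

$$|M(z)-M(z')|\le\Gamma\int_0^{2|z-z'|}\sqrt{\log(e+1/s)}\,d\varpi(s),$$

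*where $E\Gamma$ is bounded in terms of the set alone. The integral is $o(|z-z'|^\gamma)$.*

*Proof.* Extend $M$ to a cube by nearest-point projection. For a universal $c>0$, the variable
$$\Gamma_0=\iint\exp\Big(c\,\frac{|M(z)-M(z')|^2}{\varpi(|z-z'|)^2}\Big)dz\,dz'$$
has bounded expectation. Garsia's lemma (Walsh (1986, Theorem 1.1)) gives the inequality with $\Gamma=C\sqrt{\log(e+\Gamma_0)}$. The last assertion follows on integrating by parts. □

## References

Bally, V., Millet, A. and Sanz-Solé, M. (1995). Approximation and support theorem in Hölder norm for parabolic stochastic partial differential equations. *Ann. Probab.* 23, 178–222.

Chen, L., Huang, J., Khoshnevisan, D. and Kim, K. (2017). Dense blowup for parabolic SPDEs. arXiv:1702.08374.

Dalang, R. C. (1999). Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. *Electron. J. Probab.* 4, no. 6.

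Dalang, R. C. and Quer-Sardanyons, L. (2011). Stochastic integrals for spde's: a comparison. *Expo. Math.* 29, 67–109.

Dalang, R. C. and Sanz-Solé, M. (2009). Hölder–Sobolev regularity of the solution to the stochastic wave equation in dimension three. *Mem. Amer. Math. Soc.* 199, no. 931.

Delgado-Vences, F. J. (2018). A proof of a support theorem for stochastic wave equations in Hölder norm with some general noises. arXiv:1807.03161.

Delgado-Vences, F. J. and Sanz-Solé, M. (2014). Approximation of a stochastic wave equation in dimension three, with application to a support theorem in Hölder norm. *Bernoulli* 20, 2169–2216.

Delgado-Vences, F. J. and Sanz-Solé, M. (2016). Approximation of a stochastic wave equation in dimension three, with application to a support theorem in Hölder norm: the non-stationary case. *Bernoulli* 22, 1572–1597.

Hu, Y., Huang, J. and Nualart, D. (2014). On Hölder continuity of the solution of stochastic wave equations in dimension three. *Stoch. Partial Differ. Equ. Anal. Comput.* 2, 353–407.

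Huang, J. and Tao, W. (2026). Three-dimensional stochastic wave equation with non-Lipschitz coefficients. arXiv:2608.06646.

Khoshnevisan, D. and Sanz-Solé, M. (2022). Optimal regularity of SPDEs with additive noise. arXiv:2208.01728.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer.

Marcus, M. B. and Pisier, G. (1981). *Random Fourier Series with Applications to Harmonic Analysis.* Princeton University Press.

Millet, A. and Morien, P.-L. (2000). On a stochastic wave equation in two space dimensions: regularity of the solution and its density. *Stochastic Process. Appl.* 86, 141–162.

Millet, A. and Sanz-Solé, M. (1994). A simple proof of the support theorem for diffusion processes. *Séminaire de Probabilités XXVIII*, Lecture Notes in Math. 1583, 36–48.

Millet, A. and Sanz-Solé, M. (1998). Approximation and support theorem for a two space-dimensional wave equation. arXiv:math/9804148. Journal version: *Bernoulli* 6 (2000), 887–915.

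Walsh, J. B. (1986). An introduction to stochastic partial differential equations. *École d'Été de Probabilités de Saint-Flour XIV*, Lecture Notes in Math. 1180, 265–439.
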